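# Localized kernel ridge regression on arbitrary partitions: exact minimax rates and logarithm-free Nyström bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mücke proved that kernel ridge regression (KRR), run separately on the $m$ cells of a partition, attains the rate $n^{-(2r+1)/(2r+1+\gamma)}$ if the cells contain equally many points, a compatibility condition holds, $0<r\le 1/2$, and $m\lesssim n^{2r/(2r+1+\gamma)}$. We show that after flooring each local ridge parameter at $4/n_j$, this rate holds for every partition. There is no condition on the number or sizes of the cells and no compatibility condition. An extrapolated version covers all $r\ge0$. For the original estimator we find the exact threshold $m\asymp n^{(2r+\gamma)/(2r+1+\gamma)}$ when $\gamma<1$. We also determine the minimax risk on any partition up to absolute constants, and reduce the number of Nyström landmarks to the optimal order, without logarithmic factors.

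## 1. Setting and previous results

We observe $n$ independent copies of $(X,Y)$, where $X\sim\nu$, $f(x)=\mathbb E[Y\mid X=x]$ and $\operatorname{Var}(Y\mid X)\le\sigma^2$. The *risk* of an estimator is $\mathbb E\|\hat f-f\|^2_{L^2(\nu)}$.

Fix a measurable partition $\mathcal X_1,\dots,\mathcal X_m$. Cell $j$ has probability $p_j>0$ and conditional input law $\nu_j$, and it contains $n_j$ sample points. It carries a measurable kernel $K_j$ with separable RKHS $H_j$. We rescale the kernels so that $K_j(x,x)\le1$. Let $L_j$ be the integral operator of $K_j$ on $L^2(\nu_j)$, and put
$$a_j=\|L_j\|\le1,\qquad \mathcal N_j(t)=\operatorname{tr}L_j(L_j+t)^{-1}.$$
The source and capacity conditions are
$$f|_{\mathcal X_j}=L_j^{s_j/2}g_j,\qquad \|g_j\|_{L^2(\nu_j)}\le R_j, \tag{S}$$
$$\sum_j\mathcal N_j(t)\le Qt^{-\gamma}\quad\text{for all }t>0, \tag{C}$$
where $0<\gamma\le1$. In the notation of [1], $s=2r+1$. We write $\lambda_n=n^{-1/(s+\gamma)}$, so the classical rate [2] is $\lambda_n^s=\lambda_n^{-\gamma}/n=n^{-s/(s+\gamma)}$.

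The sum in (C) is the effective dimension of the global kernel $\sum_jp_j^{-1}K_j$ used in [1]. Lemma 1 of [1] expresses that dimension as the larger quantity $\sum_j\mathcal N_j(p_jt)$. On either reading, the global capacity assumption of [1] implies (C).

**Localized KRR.** Mücke [1] obtains the rate $n^{-s/(s+\gamma)}$ under (S) with $R_j=R$, $1<s_j\le2$ and $s=\min_js_j$. In addition to global capacity she assumes:

- Bernstein noise and $n_j=\lfloor n/m\rfloor$;
- a compatibility condition, which gives $m\sum_jp_j\mathcal N_j(t)\lesssim(mt)^{-\gamma}$;
- $m\lesssim n^{(s-1)/(s+\gamma)}$.

Her Nyström version uses order $n^{(1+\gamma)/(s+\gamma)}$ landmarks per cell. She notes that no lower bounds are available for $m>1$.

Carratino, Vigogna, Calandriello and Rosasco [3] treat fixed design with $s=1$. In the direct-sum model they obtain the rate $n^{-1/2}$ when every cell has $\gtrsim\sqrt n$ points, so $m\lesssim\sqrt n$. The results of [4] and [5] use different hypotheses: Gaussian kernels and eigenfunction moment bounds, respectively.

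**One cell.** Consider KRR with $k$ samples, ridge parameter $\lambda$, and $\delta=1/(k\lambda)$. For $f\in H$, Mourtada and Rosasco [6] bound the risk by
$$(1+\delta)^2\inf_{h\in H}\{\|h-f\|_{L^2}^2+\lambda\|h\|_H^2\}+(1+\delta)\sigma^2\mathcal N(\lambda)/k .$$
They point out that this is suboptimal for $s>1$, and that ideally the infimum would be replaced by the population bias. Sun and Wu [7] give capacity-independent leave-one-out bounds. Matrix concentration gives the population bias with high probability when $k\lambda$ exceeds a logarithmic factor [8]. Applied cell by cell with parameter $\lambda_n$, the bounds of [6, 8] therefore stop at or before $m\asymp n\lambda_n$.

**Nyström approximation.** Rudi, Camoriano and Rosasco [9] obtain the classical rate with high probability using $O(\lambda_n^{-1}\log n)$ uniform landmarks, or $O(\lambda_n^{-\gamma}\log n)$ landmarks drawn by leverage scores. For randomly pivoted Cholesky [10, 11], Epperly [12] recently showed that $O(d/\varepsilon+d\sqrt{\log d})$ pivots come within a factor $1+\varepsilon$ of the best rank-$d$ error. That result concerns matrix approximation rather than regression risk.

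## 2. New results

### The estimators

In a cell with data $(X_i,Y_i)_{i\le k}$, write $K_x=K(x,\cdot)$ and define
$$\hat f_\lambda=\arg\min_{h\in V}\ \sum_{i=1}^k(h(X_i)-Y_i)^2+k\lambda\|h\|_H^2 .$$
We consider three choices of $V$.

- **Full:** $V=H$.
- **Plain Nyström:** $V=\operatorname{span}\{K_{X_1},\dots,K_{X_l}\}$, with $l=\lfloor2/\lambda\rfloor$. In law, this is uniform subsampling.
- **Thinned Nyström:** scan the same $l$ points, starting from $V=\{0\}$. Add $K_{X_i}$ to the current span $V$ with probability $\operatorname{dist}_H(K_{X_i},V)^2$, using independent uniform variables ("coins").

The third rule is a rejection-sampling form of randomly pivoted Cholesky [10, 11], stopped after a fixed number of proposals.

Given deterministic $\lambda_j>0$, the **floored localized estimator** uses in cell $j$ the parameter
$$\hat\lambda_j=\max\{\lambda_j,\,4/n_j\}.$$
This ensures $l\le n_j/2$. The estimator predicts $0$ if $n_j=0$ or $\lambda_j=\infty$.

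The **order-$q$ version** uses, in cell $j$, the Richardson extrapolation (see [13]) of full estimators
$$\sum_{i=1}^qc_i\hat f_{i\hat\lambda_j},\qquad c_i=(-1)^{i-1}\binom qi .$$

Unless stated otherwise, $c$ and $C$ are absolute positive constants. For the order-$q$ version they may depend on $q$.

### Statements

**Theorem 1 (every partition).** Assume (S). If all $s_j\in[1,2]$, use any of the three floored estimators. If all $s_j\in[1,2q]$, use the order-$q$ version. For every $n$, every partition and all $\lambda_j>0$,
$$\mathbb E\|\hat f-f\|_{L^2(\nu)}^2\le C\sum_{j=1}^m\Big[p_jR_j^2(a_j\wedge\lambda_j)^{s_j}+\frac{(\sigma^2+R_j^2)\,\mathcal N_j(\lambda_j)}{n}\Big]. \tag{1}$$
In particular, suppose that (C) holds, $R_j\le R$ and $s_j\ge s\ge1$. Then $\lambda_j=(Q/n)^{1/(s+\gamma)}$ gives
$$\mathbb E\|\hat f-f\|_{L^2(\nu)}^2\le C(\sigma^2+R^2)\,(Q/n)^{s/(s+\gamma)},$$
whatever the number and the probabilities of the cells.

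In the regime of [1] the floor is inactive for large $n$, so the full estimator is exactly the one studied there. Theorem 1 thus strengthens the main theorem of [1]. Because (1) weights each local bias by $p_j$, it also removes the restriction on $m$ from her result on exceptional cells of low smoothness [1, Theorem 2].

Our lower bounds use the **canonical cells**: each $\mathcal X_j$ is a copy of the unit ball of $\ell^2$ with the linear kernel. Every kernel allowed above factors through this one by its feature map.

**Theorem 2 (landmarks and training time).** Assume (C) and take $\lambda_j=\lambda$.

(a) The plain estimator uses at most $2/\lambda$ landmarks per cell. The thinned estimator uses, in expectation, at most $4Q\lambda^{-\gamma}/\gamma$ landmarks in all cells together. Once the points are assigned to cells, its expected number of arithmetic operations and kernel evaluations is at most
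$$Cn\Big[1+\big(Q\lambda^{-\gamma}/\gamma\big)^2\max_jp_j\Big].$$

(b) Both landmark counts have optimal order. Take one canonical cell, with $Q=R=1$. Suppose an estimator lies in the span of landmarks chosen from the sample and has worst-case risk at most $A\lambda^s$, where $\mu:=(2A)^{1/s}\lambda\le1$. Then its worst-case expected number of landmarks is at least $\mu^{-\gamma}/4$. If it uses $l$ uniformly sampled landmarks, then $l\ge1/(2\mu)$.

For $1\le s\le2$ and fixed $Q,\gamma$, the classical rate therefore needs only $O(n^{\gamma/(s+\gamma)})$ landmarks in total. With $m\gtrsim n^{2\gamma/(s+\gamma)}$ equally likely cells, the expected training time is $O(n)$. Already for $m=1$, this removes the logarithms of [9] for bounds in expectation.

The next theorem does not assume (C). Each cell has its own smoothness and capacity.

**Theorem 3 (minimax risk of a partition).** Fix $\sigma>0$ and, for each $j$, numbers $p_j$, $R_j>0$, $s_j\in(0,2]$ and $A_j\in(0,1]$. Fix positive nonincreasing functions $D_j$ such that $tD_j(t)$ is nondecreasing, $tD_j(t)\le1$, and $D_j(A_j)\ge1$.

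Consider all distributions with cell probabilities $p_j$ that satisfy $\operatorname{Var}(Y\mid X)\le\sigma^2$, (S), $a_j\le A_j$ and $\mathcal N_j\le D_j$. Put
$$\Psi=\sum_jp_j\min\Big\{R_j^2A_j^{s_j},\ \inf_{t\ge1/(np_j)}\Big[R_j^2t^{s_j}+\frac{\sigma^2D_j(t)}{np_j}\Big]\Big\}.$$
For any kernels, each of the three floored estimators, with suitable $\lambda_j$, has risk at most $C\Psi$ on this class. On canonical cells, every estimator has worst-case risk at least $\Psi/128$.

**Theorem 4 (sharp thresholds).** Take $1\le m\le n$ canonical cells with $p_j=1/m$, $s_j=s$ and $\sigma=1$. Assume (S), and (C) with $Q=1$. Constants may depend on $s$.

(a) If $R_j=1$ and $s\ge1$, the minimax risk is of order
$$n^{-1}\min\{n^{\gamma/(s+\gamma)},\,(n/m)^{\gamma/s}\}.$$

(b) Under only the global source condition $\sum_jp_jR_j^2\le1$, with $0<s\le2$, the minimax risk is of order
$$n^{-s/(s+\gamma)}+(m/n)^s.$$

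(c) Let $R_j=1$ and $1\le s\le2$. Consider the original estimator of [1], namely full KRR with parameter $\lambda_n$ and no floor. Its risk is at most $C(1+m/(n\lambda_n))^3\,n^{-s/(s+\gamma)}$. If $m\ge n\lambda_n$, its worst-case risk is at least
$$c\,\big(m/(n\lambda_n)\big)^{1-\gamma}\,n^{-s/(s+\gamma)}.$$

(d) If $R_j=1$, $0<s<1$ and $m=\lfloor n^{\gamma/(1+\gamma)}\rfloor$, the minimax risk is at least $cn^{-s/(1+\gamma)}$, which is slower than the classical rate.

The upper bounds in Theorem 4 hold for all kernels. By (c), for $\gamma<1$ the original estimator keeps the classical rate over this class exactly when
$$m\lesssim n\lambda_n=n^{(2r+\gamma)/(2r+1+\gamma)}.$$
Parts (b), (c) and (d) show that the rate in Theorem 1 fails if one drops the uniform bound on $R_j$, the floor, or the condition $s\ge1$, respectively.

**Scope.** All bounds are in expectation, and the tuning uses the parameters of the class, as in [1]. Condition (C) with fixed $Q$, inherited from [1], becomes more restrictive as $m$ grows: at most $2Q\lambda^{-\gamma}$ cells can have an eigenvalue above $\lambda$. Theorem 1 exploits this fact. Inequality (1) and Theorem 3 apply whether or not (C) holds.

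## 3. Analysis of one cell

In this section we drop the index $j$. Let $T=\mathbb E[K_X\otimes K_X]$, which has the same nonzero eigenvalues as $L$. For $f\in L^2(\nu)$ put
$$f_\lambda=L(L+\lambda)^{-1}f,\qquad u=f-f_\lambda,\qquad B=B(\lambda)=\|u\|_{L^2}^2 .$$
Since $\lambda f_\lambda=Lu$, we regard $f_\lambda$ as the element of $H$ given by
$$\lambda f_\lambda=\mathbb E[u(X)K_X]. \tag{2}$$

### 3.1 Landmarks

Run the plain or thinned rule on an i.i.d. sequence. Let $P_i$ be the orthogonal projection onto the span obtained after $i$ proposals, with $P_0=0$.

**Lemma 5.** Let $h=\mathbb E[v(X)K_X]$ and $\beta=\|v\|_{L^2}^2$. Put
$$w_i=(I-P_i)h,\qquad \phi_i=\mathbb E\|w_i\|_H^2,\qquad \eta_i=\mathbb E\|w_i\|_{L^2}^2.$$
Then $\eta_i\le\phi_i-\phi_{i+1}$. If $h\ne0$, then also
$$\phi_i\le(1/\phi_0+i/\beta)^{-1}\le\beta/(i+1).$$

*Proof.* Condition on the first $i$ steps. Let $x$ be the next proposal and $\rho_x=(I-P_i)K_x$, so that $w_i(x)=\langle w_i,\rho_x\rangle$. If $\rho_x=0$, then $w_i(x)=0$. Otherwise $x$ is kept with probability at least $\|\rho_x\|^2$, and keeping it lowers $\|w_i\|_H^2$ by $w_i(x)^2/\|\rho_x\|^2$. Taking expectations proves the first claim.

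Next, $\|w_i\|_H^2=\langle w_i,h\rangle_H=\langle w_i,v\rangle_{L^2}$, so $\phi_i^2\le\beta\eta_i$. Hence $\phi_{i+1}\le\phi_i(1-\phi_i/\beta)$. This gives $1/\phi_{i+1}\ge1/\phi_i+1/\beta$ as long as $\phi_{i+1}>0$. Finally, $\phi_0\le(\mathbb E|v(X)|)^2\le\beta$. ∎

**Lemma 6.** Let $V$ be the plain or thinned span after $l=\lfloor2/\lambda\rfloor\le k$ proposals, and let $X_0$ be an independent test point. There is $g\in V$, depending only on $X_1,\dots,X_l$ and their coins, such that $w=f_\lambda-g$ satisfies
$$\lambda\,\mathbb E\|w\|_H^2\le B,\qquad \mathbb E\,w(X_i)^2\le4B\quad(0\le i\le k).$$

*Proof.* By (2), $\|f_\lambda\|_H^2\le B/\lambda^2$. So if $\lambda\ge1$ or $f_\lambda=0$, we can take $g=0$.

Otherwise apply Lemma 5 with $h=f_\lambda$ and $\beta=B/\lambda^2$. Put $i_0=\lfloor1/\lambda\rfloor$, so that $i_0\ge1/(2\lambda)$ and $2i_0\le l$. Then
$$\sum_{i\ge i_0}\eta_i\le\phi_{i_0}\le B/\lambda .$$
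Hence some deterministic $i_*\in\{i_0+1,\dots,2i_0\}$ satisfies
$$\eta_{i_*-1}+\eta_{i_*}\le2B/(\lambda i_0)\le4B.$$
Take $g=P_{i_*}f_\lambda$. The first claim follows from $\phi_{i_*}\le\phi_{i_0}$.

If $i=0$ or $i>i_*$, then $X_i$ is independent of $w$, and $\mathbb E\,w(X_i)^2=\eta_{i_*}$.

Now let $1\le i\le i_*$. If $X_i$ is kept, then $w(X_i)=0$. If it is discarded, then $w$ equals the residual $w'$ obtained by running the rule on the other $i_*-1$ proposals with their coins. So $w(X_i)^2\le w'(X_i)^2$ in both cases. Since $w'$ is independent of $X_i$ and has the law of $w_{i_*-1}$, we get $\mathbb E\,w(X_i)^2\le\eta_{i_*-1}$. ∎

### 3.2 Risk

Let $\bar f_\lambda$ be the estimator computed with $f(X_i)$ in place of $Y_i$. It is the conditional mean of $\hat f_\lambda$ given the inputs and coins.

**Proposition 7.** Let $k\ge1$ and $\delta=1/(k\lambda)$. For the two Nyström estimators assume $\delta\le1/4$.

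(i) For all three estimators, $\mathbb E\|\hat f_\lambda-\bar f_\lambda\|_{L^2}^2\le(1+\delta)\sigma^2\mathcal N(\lambda)/k$.

(ii) For the full estimator, $\mathbb E\|\bar f_\lambda-f_\lambda\|_{L^2}^2\le\big(\delta+(1+\delta)\sqrt\delta\big)^2B$.

(iii) For the Nyström estimators, $\mathbb E\|\bar f_\lambda-f_\lambda\|_{L^2}^2\le64B$.

By (i) and (ii), full KRR satisfies, for every $f\in L^2$, $k\ge1$ and $\lambda>0$,
$$\mathbb E\|\hat f_\lambda-f\|_{L^2}^2\le(1+\delta)^2(1+\sqrt\delta)^2\,\|f_\lambda-f\|_{L^2}^2+(1+\delta)\frac{\sigma^2\mathcal N(\lambda)}k . \tag{3}$$
This has the bias term that [6] describes as ideal. The proof combines the exchangeability argument of [6] with centring at $f_\lambda$, as in Smale and Zhou [14]. Part (i) is essentially the variance bound of [6].

*Proof.* Let $X_0$ be an independent test point. Write $K_i=K_{X_i}$ and
$$S=k\lambda I+\sum_{i=1}^kK_i\otimes K_i,\qquad S_+=S+K_0\otimes K_0 .$$
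Let $P$ be the projection onto $V$. Put $G=(PS|_V)^{-1}P$, and define $G_+$ in the same way from $S_+$. Then $\hat f_\lambda=G\sum_{i=1}^kY_iK_i$. Also $GSg=g$ for $g\in V$, and so $GSG=G$.

The formula $\langle b,Gb\rangle=\sup_{h\in V}\{2\langle b,h\rangle-\langle h,Sh\rangle\}$ shows that
$$0\preceq G\preceq S^{-1}\preceq\delta I .$$
The same facts hold for $G_+$ and $S_+$.

Put $\ell=\langle K_0,GK_0\rangle\in[0,\delta]$. Since $PS_+GK_0=(1+\ell)PK_0$, we have the Sherman–Morrison identity
$$GK_0=(1+\ell)G_+K_0. \tag{4}$$

*Variance.* The noise variables are conditionally independent and centred. Therefore
$$\mathbb E\|\hat f_\lambda-\bar f_\lambda\|_{L^2}^2\le\sigma^2\,\mathbb E\sum_{i=1}^k\langle GK_0,K_i\rangle^2\le\sigma^2\,\mathbb E\langle K_0,GSGK_0\rangle\le\sigma^2\,\mathbb E\langle K_0,S^{-1}K_0\rangle .$$
By (4) with $V=H$, this is at most $(1+\delta)\sigma^2\,\mathbb E\langle K_0,S_+^{-1}K_0\rangle$. With $W=\sum_{i=0}^kK_i\otimes K_i$, exchangeability gives
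$$\mathbb E\langle K_0,S_+^{-1}K_0\rangle=\frac{\mathbb E\operatorname{tr}W(W+k\lambda)^{-1}}{k+1}\le\operatorname{tr}T\big((k+1)T+k\lambda\big)^{-1}\le\frac{\mathcal N(\lambda)}k .$$
The middle step is Jensen's inequality for $x\mapsto x/(x+k\lambda)$, applied to each diagonal entry in an eigenbasis of $T$. This proves (i).

*Bias.* In the full case put $l=0$ and $g=f_\lambda$. In the Nyström cases take $g$ from Lemma 6. Let $w=f_\lambda-g$ and
$$z_i=u(X_i)K_i-\lambda f_\lambda .$$
By (2), the $z_i$ are i.i.d. and centred, with $\mathbb E\|z_i\|_H^2\le B$. Since $GSg=g$,
$$\bar f_\lambda-g=G\Big(\sum_{i=1}^kf(X_i)K_i-Sg\Big)=G\Big(\sum_{i=1}^kz_i+Sw\Big).$$
Put $b=\sum_{i=0}^kz_i+S_+w$ and $h=G_+b$. By (4),
$$(\bar f_\lambda-g)(X_0)=(1+\ell)\,h(X_0)-\big\langle GK_0,\ z_0+w(X_0)K_0\big\rangle. \tag{5}$$

Both $V$ and $w$ depend only on the first $l$ points and their coins. So $h$ is invariant under permutations of $X_0,X_{l+1},\dots,X_k$. It follows that
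$$(k+1-l)\,\mathbb E\,h(X_0)^2\le\mathbb E\sum_{i=0}^kh(X_i)^2\le\mathbb E\langle h,S_+h\rangle=\mathbb E\langle b,G_+b\rangle\le\mathbb E\|S_+^{-1/2}b\|_H^2 .$$
By Minkowski's inequality,
$$\big(\mathbb E\|S_+^{-1/2}b\|_H^2\big)^{1/2}\le\sqrt{\delta(k+1)B}+\big(\mathbb E\langle w,S_+w\rangle\big)^{1/2}.$$

In the full case $w=0$, so $\mathbb E\,h(X_0)^2\le\delta B$. Since $\|GK_0\|_H\le\delta$, equation (5) gives (ii).

In the Nyström cases $l\le k/2$, and Lemma 6 gives $\mathbb E\langle w,S_+w\rangle\le5(k+1)B$. Using (5) and $\bar f_\lambda-f_\lambda=(\bar f_\lambda-g)-w$, we get
$$\big(\mathbb E\|\bar f_\lambda-f_\lambda\|_{L^2}^2\big)^{1/2}\le\Big[\tfrac54\sqrt2\big(\tfrac12+\sqrt5\big)+\tfrac34+2\Big]\sqrt B\le8\sqrt B .$$
This proves (iii). ∎

## 4. Upper bounds for partitions

Given the cell memberships, the observations in each cell are i.i.d. from the conditional law. Let $\mathcal R_j(k)$ be the $L^2(\nu_j)$ risk in cell $j$ given $n_j=k$. The total risk is $\sum_jp_j\,\mathbb E\mathcal R_j(n_j)$.

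We use three elementary facts. First, for integers $i\ge1$, the binomial law of $n_j$ gives
$$\mathbb E(n_j+1)^{-i}\le\mathbb E\frac{i!}{(n_j+1)\cdots(n_j+i)}\le\frac{i!}{(np_j)^i}. \tag{6}$$
We now drop the index $j$. Second, $\mathcal N(\lambda)\ge a/(a+\lambda)$, so
$$\min\{1,a/\lambda\}\le2\mathcal N(\lambda). \tag{7}$$
Third, under (S) with $0<s\le2$,
$$B(\lambda)\le R^2\sup_{0\le\mu\le a}\frac{\lambda^2\mu^s}{(\mu+\lambda)^2}\le R^2(a\wedge\lambda)^s. \tag{8}$$

The floor $\hat\lambda=\max\{\lambda,4/k\}$ ensures $\delta\le1/4$. For the three floored estimators, Proposition 7 and (8) therefore give
$$\mathcal R(k)\le C\big[R^2(a\wedge\hat\lambda)^s+\sigma^2\mathcal N(\lambda)/k\big]\qquad(k\ge1,\ 0<s\le2). \tag{9}$$
For every $s>0$ we also have $\mathcal R(0)\le R^2a^s$.

### Proof of Theorem 1

**Step 1: the order-$q$ version.** Partial fractions give
$$\sum_{i=1}^qc_i\frac{i\hat\lambda}{\mu+i\hat\lambda}=\prod_{i=1}^q\frac{i\hat\lambda}{\mu+i\hat\lambda}=:\pi(\mu).$$
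Setting $\mu=0$ shows that $\sum_ic_i=1$. Hence
$$\sum_ic_i\hat f_{i\hat\lambda}-f=\sum_ic_i(\hat f_{i\hat\lambda}-f_{i\hat\lambda})-\pi(L)f .$$
Since $\pi(\mu)\le\min\{1,q!(\hat\lambda/\mu)^q\}$ and $s\le2q$,
$$\|\pi(L)f\|_{L^2}^2\le(q!)^2R^2(a\wedge\hat\lambda)^s.$$

Let $t=i\hat\lambda$. Because $s\ge1$ and $a\le1$, condition (S) also holds with exponent $1$. So (8) and (7) give $B(t)/t\le2R^2\mathcal N(t)$. By Proposition 7(i) and (ii),
$$\mathbb E\|\hat f_t-f_t\|_{L^2}^2\le C\Big[\frac{B(t)}{kt}+\frac{\sigma^2\mathcal N(t)}k\Big]\le C(\sigma^2+R^2)\frac{\mathcal N(\lambda)}k .$$
Thus the order-$q$ version satisfies (9) for $1\le s\le2q$, with $\sigma^2+R^2$ in place of $\sigma^2$.

**Step 2: the cost of the floor.** We claim that for $s\ge1$ and $k\ge1$,
$$(a\wedge\hat\lambda)^s\le(a\wedge\lambda)^s+8\mathcal N(\lambda)/k. \tag{10}$$
This is trivial if $a\le\lambda$ or $\hat\lambda=\lambda$. Otherwise $\hat\lambda=4/k$, and $\mathcal N(\lambda)\ge1/2$ by (7). Since $a\le1$ and $s\ge1$, the left side is at most $4/k\le8\mathcal N(\lambda)/k$.

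In the same way, $a^s\le(a\wedge\lambda)^s+2\mathcal N(\lambda)$, which handles $k=0$. So for every $k\ge0$,
$$\mathcal R_j(k)\le C\Big[R_j^2(a_j\wedge\lambda_j)^{s_j}+\frac{(\sigma^2+R_j^2)\mathcal N_j(\lambda_j)}{k+1}\Big]. \tag{11}$$
Multiply by $p_j$, apply (6) with $i=1$, and sum over $j$. This gives (1). The stated rate follows from (C) and $(a_j\wedge\lambda_j)^{s_j}\le\lambda_j^s$. ∎

Inequality (11) also covers the fixed counts $n_j=\lfloor n/m\rfloor$ used in [1]. There $1/(n_j+1)\le m/n$, and the assumptions of [1] bound $m\sum_jp_j\mathcal N_j(\lambda)$ by $O(\lambda^{-\gamma})$. So the rate holds for every $m$ in that sampling model too.

### Upper bound in Theorem 3

For $0<s\le2$, inequality (9) and $\mathcal R(0)\le R^2$ give, for all $k\ge0$,
$$\mathcal R(k)\le C\big[R^2\lambda^s+R^2(k+1)^{-s}+\sigma^2\mathcal N(\lambda)/(k+1)\big].$$
By (6) with $i=2$ and Jensen's inequality, $\mathbb E(n_j+1)^{-s}\le2(np_j)^{-s}$. Hence
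$$\mathbb E\mathcal R_j(n_j)\le C\Big[R_j^2\lambda_j^{s_j}+R_j^2(np_j)^{-s_j}+\frac{\sigma^2\mathcal N_j(\lambda_j)}{np_j}\Big]. \tag{12}$$
If the first entry of the minimum in $\Psi$ is the smaller one, take $\lambda_j=\infty$. The local risk is then at most $R_j^2A_j^{s_j}$. Otherwise apply (12) with a value $\lambda_j\ge1/(np_j)$ that attains the infimum up to a factor $2$. ∎

### Proof of Theorem 2(a)

The plain count holds by definition. For the thinned rule, fix a cell and condition on its sample size. Let $M$ be the number of points kept among the $l\le2/\lambda$ proposals.

Let $(\mu_\alpha,\psi_\alpha)$ be the eigenpairs of $T$ with $\mu_\alpha>0$ and $\|\psi_\alpha\|_H=1$. Put
$$\Gamma=\sum_\alpha\log(1+\mu_\alpha/\lambda)=\int_\lambda^\infty\mathcal N(t)\,\frac{dt}t .$$
Apply Lemma 5 to $h=\psi_\alpha$, with $v=\psi_\alpha/\mu_\alpha$ and $\beta=1/\mu_\alpha$. This gives $\mathbb E\|(I-P_i)\psi_\alpha\|_H^2\le1/(1+i\mu_\alpha)$. Therefore
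$$\mathbb EM=\sum_{i=0}^{l-1}\mathbb E\operatorname{tr}\big(T(I-P_i)\big)\le\sum_\alpha\sum_{i=0}^{l-1}\frac{\mu_\alpha}{1+i\mu_\alpha}\le2\sum_\alpha\log(1+l\mu_\alpha)\le4\Gamma .$$
Here we used $x\le2\log(1+x)$ on $[0,1]$ and telescoped.

Given the first $i$ steps, the rest of the scan is the same rule applied to the features $(I-P_i)K_x$. Their covariance $(I-P_i)T(I-P_i)$ has ordered eigenvalues no larger than those of $T$. So the conditional expected number of later acceptances is again at most $4\Gamma$. Counting pairs of acceptances gives
$$\mathbb E[M(M-1)]\le8\Gamma\,\mathbb EM\le32\Gamma^2,\qquad\text{and so}\qquad\mathbb E(1+M)^2\le(1+6\Gamma)^2 .$$

With an incrementally updated Cholesky factor, each proposal costs $O((1+M_j)^2)$. Forming and solving the $M_j$-dimensional ridge problem costs $O(n_j(1+M_j)^2)$. The expected total cost is thus at most $Cn\sum_jp_j(1+\Gamma_j^2)$. Finally, (C) gives $\sum_j\Gamma_j\le Q\lambda^{-\gamma}/\gamma$, which proves both claims. ∎

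## 5. Lower bounds

Work on canonical cells, with standard basis $e_1,e_2,\dots$. In cell $j$ choose an integer $d_j\ge1$ and $\mu_j\ge0$ with $d_j\mu_j\le1$. Let $\nu_j$ put mass $\mu_j$ on each of $e_1,\dots,e_{d_j}$ and the remaining mass on $0$.

Then $L_j$ acts as multiplication by $\mu_j$ on functions vanishing at $0$. So $a_j=\mu_j$ and
$$\mathcal N_j(t)=\frac{d_j\mu_j}{\mu_j+t}\le d_j\min\{1,\mu_j/t\}\le d_j(\mu_j/t)^\gamma. \tag{13}$$
We call a cell with $\mu_j=0$ *unused*.

**Lemma 8.** For any $s_j>0$, put
$$\Delta_j=\begin{cases}p_jR_j^2\mu_j^{s_j}&\text{if }np_j\mu_j\le1/2,\\[2pt] \min\{p_jR_j^2\mu_j^{s_j},\ \sigma^2d_j/(4n)\}&\text{otherwise.}\end{cases}$$
With this input law and $N(0,\sigma^2)$ noise, every estimator has risk at least $\frac12\sum_j\Delta_j$ for some $f$ satisfying (S).

*Proof.* We use Assouad's method (see [15]). Set $f=0$ on unused cells. In every other cell set $f(0)=0$ and $f(e_i)=\omega_{ji}\theta_j$. Here the $\omega_{ji}$ are independent uniform signs, and $p_jd_j\mu_j\theta_j^2=\Delta_j$. Condition (S) holds because $d_j\mu_j\theta_j^2\le R_j^2\mu_j^{s_j}$.

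Fix all signs except $\omega_{ji}$, and let $\mathbb P_\pm$ be the two laws of the sample. Their total variation distance is at most $1/2$, for one of two reasons.

- If $np_j\mu_j\le1/2$, the atom is observed with probability at most $1/2$.
- Otherwise their Kullback–Leibler divergence is $2np_j\mu_j\theta_j^2/\sigma^2\le1/2$, and Pinsker's inequality applies.

Since $(y-\theta)^2+(y+\theta)^2\ge2\theta^2$, the squared error at this atom, averaged over the sign, is at least
$$\theta_j^2\int\min\{d\mathbb P_+,d\mathbb P_-\}\ge\theta_j^2/2.$$
Multiply by the mass $p_j\mu_j$ and sum over the atoms. ∎

### Lower bound in Theorem 3

Fix a cell, drop its index, and put $\tau=1/(np)$. The two monotonicity assumptions make $D$ continuous. So there is a unique $t_*>0$ with $R^2t_*^s=\sigma^2\tau D(t_*)$. Let $t_0=\max\{\tau,t_*\}$. The cell contributes at most $2pR^2(A\wedge t_0)^s$ to $\Psi$.

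Choose $\mu=(A\wedge t_0)/2$ and $d=\lfloor D(\mu)\rfloor$. Since $D(\mu)\ge D(A)\ge1$, we have $d\ge1$ and $d\ge D(\mu)/2$. Also $d\mu\le1$, and by (13),
$$\mathcal N(t)\le D(\mu)\min\{1,\mu/t\}\le D(t).$$
So this input law belongs to the class.

If $t_0=\tau$, then $np\mu\le1/2$ and $\Delta=pR^2\mu^s$. If $t_0=t_*$, then $\mu\le t_*$, and so $pR^2\mu^s\le\sigma^2D(\mu)/n\le2\sigma^2d/n$. In both cases
$$\Delta\ge pR^2\mu^s/8\ge pR^2(A\wedge t_0)^s/32 .$$
Thus $\sum_j\Delta_j\ge\Psi/64$, and Lemma 8 completes the proof. ∎

### Proof of Theorem 2(b)

Use the input law above with the given $\mu$ and $d=\lfloor\mu^{-\gamma}\rfloor$. By (13), condition (C) holds with $Q=1$. Set $f(0)=0$ and $f(e_i)=\theta$, where $d\mu\theta^2=\mu^s$. Then (S) holds with $R=1$.

A function in the span of the landmarks vanishes at every $e_i$ that is not a landmark. So the risk is at least $\mu^s=2A\lambda^s$ times the expected fraction of the $e_i$ that are missed. That fraction must therefore be at most $1/2$.

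It follows that the expected number of landmarks is at least $d/2\ge\mu^{-\gamma}/4$. With $l$ uniform landmarks, the expected missed fraction is $(1-\mu)^l\ge1-l\mu$, which forces $l\ge1/(2\mu)$. ∎

## 6. Proof of Theorem 4

**(a)** Put $\lambda=\max\{\lambda_n,(m/n)^{1/s}\}\le1$. The claimed rate equals $\lambda^{-\gamma}/n$.

For the upper bound, use (1) with $q=\lceil s/2\rceil$. By (7), (C) and $s\ge1$,
$$\frac1m\sum_j(a_j\wedge\lambda)^s\le\lambda^s\min\{1,\,2\lambda^{-\gamma}/m\}\le2\lambda^{-\gamma}/n .$$
The remaining terms of (1) sum to at most $2\lambda^{-\gamma}/n$.

For the lower bound, distribute $J=\lfloor\lambda^{-\gamma}\rfloor$ atoms as evenly as possible among the cells, with $\mu_j=\lambda$. Cells that receive no atom are unused. By (13), condition (C) holds. In each used cell,
$$d_j\le J/m+1\le2n\lambda^s/m,$$
so $\Delta_j\ge d_j/(4n)$. Lemma 8 gives risk at least $J/(8n)\ge\lambda^{-\gamma}/(16n)$.

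**(b)** For the upper bound, take $\lambda_j=\lambda_n$ in (12), multiply by $p_j$, and sum.

For the lower bound, use only the first cell, with $R_1^2=m$. The choice $\mu_1=\lambda_n$, $d_1=\lfloor\lambda_n^{-\gamma}\rfloor$ gives $\Delta_1\ge\lambda_n^s/8$. The choice $\mu_1=m/(2n)$, $d_1=1$ gives $\Delta_1=(m/(2n))^s$. Both choices satisfy (C), and Lemma 8 applies to each.

**(c)** Write $\lambda=\lambda_n$. For all $k\ge0$,
$$\mathcal R_j(k)\le C\Big(1+\frac1{(k+1)\lambda}\Big)^3\Big(B_j(\lambda)+\frac{\mathcal N_j(\lambda)}{k+1}\Big).$$
For $k\ge1$ this follows from (3). For $k=0$ it follows from $f=(I+L/\lambda)u$. The upper bound now follows from (6) with $i\le4$, together with (8) and (C).

For the lower bound, let $\tau=m/n\in[\lambda,1]$. Take $f=0$ and standard Gaussian noise. In each used cell, let $X=e_1$ with conditional probability $\tau/2$, and $X=\sqrt\lambda\,e_1$ otherwise. The only nonzero eigenvalue is
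$$\mu=\tau/2+(1-\tau/2)\lambda,\qquad\text{which satisfies}\qquad\max\{\lambda,\tau/2\}\le\mu\le\min\{1,3\tau/2\}.$$
Use $J=\lfloor\mu^{-\gamma}\rfloor\ge\tau^{-\gamma}/3$ cells, and let $X=0$ in the others. This is possible because $J\le\lambda^{-\gamma}=n\lambda^s\le m$. Condition (C) holds as in (13).

Fix a used cell. Its atom $e_1$ has total mass $1/(2n)$, so it is unobserved with probability at least $1/2$. Condition on this event. The cell count $k$ is then binomial, with success probability in $[1/(2m),1/m]$. By Cauchy–Schwarz,
$$\mathbb E\big[k^{-1}\mathbf 1_{k\ge1}\big]\ge\frac{\mathbb P(k\ge1)^2}{\mathbb Ek}\ge(1-e^{-1/2})^2\,\tau .$$
Given $k\ge1$, the fitted slope is $\sqrt\lambda\sum_iY_i/(2k\lambda)$, which has variance $1/(4k\lambda)$. The local risk is therefore $\mu/(4k\lambda)$. Summing over the used cells, the total risk is at least
$$c\,\frac Jm\cdot\frac{\tau^2}\lambda\ge c'\,\frac{\tau^{1-\gamma}}{n\lambda}=c'\Big(\frac m{n\lambda}\Big)^{1-\gamma}n^{-s/(s+\gamma)} .$$

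**(d)** In every cell take $d_j=1$ and $\mu_j=m/(2n)$. Then $m\mu_j^\gamma\le m^{1+\gamma}n^{-\gamma}\le1$, so (C) holds by (13). Lemma 8 gives risk at least $\frac12(m/(2n))^s\ge cn^{-s/(1+\gamma)}$. ∎
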